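\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{note}[theorem]{Note}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand\Q{{\mathbb Q}}
\newcommand\Qb{{\overline{\mathbb Q}}}
\newcommand\Z{{\mathbb Z}}
\newcommand\RR{{\mathrm R}}
\newcommand\EE{{\mathcal E}}
\newcommand\mm{{\mathfrak m}}
\newcommand\nn{{\mathfrak n}}
\newcommand\af{{\mathfrak a}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Solvable and linear groups having a primitive group algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A countable group that is solvable or linear is shown to have a primitive group
algebra over every field of characteristic zero precisely when all its
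non-trivial conjugacy classes are infinite. In prime characteristic this
criterion fails, over every field, for a finitely generated metabelian group
whose group algebra is semiprimitive.
\end{abstract}

\maketitle

\section{Introduction}

A ring is primitive if it has a faithful irreducible module. The problem of
deciding which group algebras $KG$ are primitive goes back to Kaplansky
\cite[Problem 17]{Ka}. It asks for much more than an irreducible representation
that is faithful on $G$, since the group elements must now act as linearly
independent operators. The answer is known for polycyclic groups and for
countable linear groups with trivial amenable radical (see \S\ref{sec:h}). Here
we consider all countable solvable groups and all countable linear groups.

Let $\Delta(G)$ be the subgroup of elements of $G$ having finitely many
conjugates. A group is locally virtually nilpotent if each of its finitely
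generated subgroups has a nilpotent subgroup of finite index. By the theorem of
Hirsch, Plotkin and Baer \cite[Theorem 2.31]{Ro}, every group $G$ has a largest
normal subgroup of this kind. We denote it by $\RR(G)$ and call it the radical
of $G$.

\begin{theorem}\label{main} Suppose that $K$ is a field of characteristic zero
and that the countable group $G$ satisfies:

(1) $\Delta(G)=1$;

(2) $\RR(G)$ contains its centralizer in $G$, or $G$ is linear over a field of
arbitrary characteristic.

\noindent Then $KG$ is primitive.
\end{theorem}

The first alternative in (2) holds whenever $G$ has an ascending normal series
whose factors are locally nilpotent or locally finite (Note \ref{hyper}). In
particular, it holds for all virtually solvable groups and all locally nilpotent
groups. As (1) is necessary over uncountable fields, we obtain a full criterion.

\begin{cor}\label{crit} For a countable group $G$ that is virtually solvable or
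linear, or more generally satisfies (2), the following are equivalent:

(a) $\Delta(G)=1$.

(b) $KG$ is primitive for every field $K$ of characteristic zero.

(c) $KG$ is primitive for some uncountable field $K$ of characteristic zero.
\end{cor}

The countability of $G$ cannot be dropped, in view of Domanov's locally finite
group with a prime regular group algebra that is not primitive \cite{D1}. Nor
can the hypothesis on the characteristic. This remains so even if the field is
large and the obvious obstruction, a non-zero Jacobson radical, is absent.

\begin{theorem}\label{counter} Let $p$ and $\ell$ be distinct primes, let
$G=C_{p\ell}\wr\Z$, and let $K$ be any field of characteristic $p$. Then
$\Delta(G)=1$ and $KG$ is prime and semiprimitive, but $KG$ is not primitive.
\end{theorem}

Our method comes from Szechtman's construction \cite{Sz} of faithful irreducible
representations of groups. He first builds an irreducible module for the socle
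whose kernel contains no non-trivial normal subgroup of $G$, by choosing
characters with independent images on the various factors. If the socle is
essential, any irreducible module lying over this one is faithful. We run the
same scheme with ideals in place of normal subgroups. The socle is replaced by
a subgroup built from $\RR(G)$, and independence is supplied by characters that
send new generators to new prime numbers. The main additional difficulty is that
these characters must avoid additive relations, and not only multiplicative
ones. The finiteness theorem for unit equations takes care of this.

Two cases are not settled here for solvable and linear groups. We give no
criterion in prime characteristic. We also do not decide primitivity when $K$ is
countable and $\Delta(G)\neq 1$, where it can occur \cite{Fo,BB}.

\section{A review of the primitivity problem}\label{sec:h}

No non-trivial primitive group algebra was known until 1972, when Formanek and
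Snider \cite{FS} found examples among countable locally finite groups. A year
later Formanek \cite{Fo} treated free products. His argument, which we use
repeatedly, is to exhibit a proper left ideal that is comaximal with every
non-zero ideal. At the same time Passman \cite[Theorem 2]{P1} proved that if
$\Delta(G)=1$ and $KG$ is primitive, then $LG$ is primitive for every extension
field $L$ of $K$. Thus $K=\Q$ is the decisive case of Theorem \ref{main}.

The polycyclic case was completed in 1978 by Domanov \cite{D2}, Farkas and
Passman \cite{FP}, and Roseblade \cite{Rs}. For a non-trivial
polycyclic-by-finite group, $KG$ is primitive if and only if $\Delta(G)=1$ and
$K$ is not algebraic over a finite field.

The expectation that $\Delta(G)=1$ should also govern the solvable case is
usually attributed to Zalesskii, whose intersection theorem
\cite[Chapter 9]{P2} is the basic tool there. The earlier results closest to the
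solvable part of Theorem \ref{main} are those of Brown \cite{Bn} and Brookes
\cite{Bk}. They impose conditions on the field or on the torsion of the group;
Brookes assumes that there is no non-trivial periodic normal subgroup. Irving
\cite{Ir} gave further solvable examples, and Brookes and Brown \cite{BB}
settled the case of countable nilpotent groups. Theorem \ref{main} holds over
$\Q$, allows arbitrary torsion, and requires no bound on the derived length.

Formanek's work was extended by Alexander and Nishinaka \cite{AN}, and to
acylindrically hyperbolic groups by Abbott and Dahmani \cite{AD}. Very recently
Flores \cite[Theorem 3.6]{Fl} proved that a countable linear group with trivial
amenable radical has a primitive group algebra over every field. In
characteristic zero, Theorem~\ref{main} removes the hypothesis on the amenable
radical, and it contains the polycyclic case as well.

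\section{Normal subgroups that meet every ideal}\label{sec:ess}

Modules are left modules, and $a^g$ means $g^{-1}ag$. For $H\leq G$ and a
$\Q H$-module $V$ we write $\ind_H^GV=\Q G\otimes_{\Q H}V$. If $V$ is
irreducible, this module is cyclic and non-zero, so it has an irreducible
quotient. Every such quotient lies over $V$, in the sense that it contains a
copy of $V$ (cf. \cite[\S4]{Sz}).

Let $H$ be normal in $G$. We call $H$ \emph{strongly essential} if every
non-zero ideal of $\Q G$ has non-zero intersection with $\Q H$. We call a
$\Q H$-module \emph{strongly $G$-faithful} if no non-zero $G$-invariant ideal of
$\Q H$ annihilates it.

\begin{lemma}\label{over} If a strongly essential normal subgroup $H$ of $G$ has
a strongly $G$-faithful irreducible module $V$, then $\Q G$ is primitive.
\end{lemma}

\begin{proof} Let $I$ be the annihilator of an irreducible $\Q G$-module lying
over $V$. Then $I\cap\Q H$ is $G$-invariant and annihilates $V$. Hence it is
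zero, and so is $I$.
\end{proof}

\begin{lemma}\label{neu} Let $H\leq G$ and let $S,\Omega$ be finite subsets of
$G$. If each $s\in S$ has infinitely many $H$-conjugates, there is $h\in H$ with
$s^h\notin\Omega$ for all $s\in S$.
\end{lemma}

\begin{proof} Otherwise $H$ is covered by finitely many cosets of the subgroups
$C_H(s)$, all of infinite index. By B.~H.~Neumann's lemma \cite{Ne}, no such
covering exists.
\end{proof}

For $H$ normal in $G$, the set
$$
D_G(H)=\{g\in G\,|\,[H:C_H(g)]<\infty\}
$$
is a normal subgroup of $G$. The next result is an intersection theorem of the
standard kind \cite[Chapter 9]{P2}. Over $\Q$ it has a short proof.

\begin{lemma}\label{inter} If $H$ is normal in $G$ and $D_G(H)\subseteq H$, then
$H$ is strongly essential.
\end{lemma}

\begin{proof} In a non-zero ideal $I$ choose $a\neq0$ whose support meets as few
cosets of $H$ as possible, and write $a=a_1+\cdots+a_n$ accordingly. We may
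assume that $a_1\in\Q H$. Suppose that $n>1$. For $x\in\Q H$, the element
$a_1xa-axa_1$ of $I$ meets fewer than $n$ cosets. It is therefore zero, whence
$a_1xa_2=a_2xa_1$.

Let $*$ be the involution of $\Q G$ that inverts the group elements, and set
$b=a_1^*a_1$ and $c=a_1^*a_2$. Taking $x=ha_1^*$ and multiplying on the left by
$h^{-1}a_1^*$, we get $b^hc=c^hb$ for all $h\in H$. Write $b=b'+b''$, where $b'$
is supported in $D_G(H)$ and $b''$ outside it. The centralizer $H_1$ of
$\supp b'$ in $H$ has finite index, and
$$
b'c=c^hb-(b'')^hc,\quad h\in H_1.
$$
All elements of $\supp c\cup\supp b''$ have infinitely many $H_1$-conjugates. By
Lemma~\ref{neu}, the two sides have disjoint supports for a suitable $h$, so
$b'c=0$.

It follows that $b'a_1^*a\in I$ meets fewer than $n$ cosets. Its component in
$\Q H$ is $b'b$. Since $b=b^*$, the coefficient of $1$ in $b'b$ is the sum of
the squares of the coefficients of $b'$. This is positive, because
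$1\in\supp b'$. We have contradicted the choice of $a$.
\end{proof}

\section{Modules with injective weights}\label{sec:wts}

Let $B$ be a finitely generated virtually abelian group. A finite dimensional
$\Q B$-module $V$ will be said to have \emph{injective weights} if $B$ has a
torsion-free abelian subgroup $A$ of finite index such that $V\otimes\Qb$ is a
direct sum of injective linear characters $A\to\Qb^{\,*}$. We are free to
replace $A$ by any subgroup of finite index.

We need the finiteness theorem for unit equations, due to Evertse and to van der
Poorten and Schlickewei (see \cite[Theorem 1.1]{ESS}). It states that if
$\Lambda$ is a finitely generated subgroup of $\Qb^{\,*}$ and
$c_1,\dots,c_n\in\Qb^{\,*}$, then
\begin{equation}\label{unit}
c_1y_1+\cdots+c_ny_n=1
\end{equation}
has only finitely many solutions in $\Lambda^n$ for which no non-empty subsum
vanishes. Discarding vanishing subsums, we see that there is a finite subset of
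$\Lambda$ containing at least one coordinate of \emph{every} solution of
(\ref{unit}). Our use of this theorem resembles that of Schmidt and Ward
\cite{SW} in their work on mixing.

\begin{lemma}\label{sunit} Suppose that $\Delta(G)=1$. Let $B\leq G$ be finitely
generated and virtually abelian, and let $V$ be a $\Q B$-module with injective
weights. If $0\neq v\in V$ and $a\in\Q G$ has $1$ in its support, then
$a^g(1\otimes v)\neq0$ in $\ind_B^GV$ for some $g\in G$.
\end{lemma}

\begin{proof} We may assume that $a=1+\sum_{s\in S}a_ss$, where $1\notin S$. Let
$A$ be as above and let $T$ be a left transversal of $A$ in $B$. Write
$v=\sum_iv_i$ in $V\otimes\Qb$, where $A$ acts on $v_i$ by the injective
character $\chi_i$. Choose a linear functional $\mu$ with $\mu(v)=1$.

Suppose that $a^g(1\otimes v)=0$. Whenever $s^g\in B$, write $s^g=t_sx_s$ with
$t_s\in T$ and $x_s\in A$. Applying $\mu$ to the component in $1\otimes V$ gives
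$$
\sum_{s\in S,\ s^g\in B}\ \sum_i\big(-a_s\mu(t_sv_i)\big)\chi_i(x_s)=1.
$$
After omitting zero coefficients, this is one of finitely many equations
(\ref{unit}), with $\Lambda$ generated by the groups $\chi_i(A)$. Thus some
$\chi_i(x_s)$ lies in a finite set that does not depend on $g$. Since the
$\chi_i$ are injective, there is a finite set $\Omega\subseteq B$, independent
of $g$, containing $s^g$ for some $s\in S$. By Lemma \ref{neu}, this cannot
happen for all $g\in G$.
\end{proof}

\begin{lemma}\label{ext} Let $B\leq B_1$ be finitely generated groups. Let
$A\leq A_1$ be torsion-free abelian normal subgroups of $B_1$, of finite index
in $B$ and $B_1$, respectively. Let $V$ be a $\Q B$-module such that
$V\otimes\Qb$ is a finite direct sum of injective characters of $A$. Then each
non-zero $u\in U=\ind_B^{B_1}V$ has non-zero image in some irreducible quotient
of $U$ with injective weights.
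\end{lemma}

\begin{proof} For a character $\psi:A_1\to\Qb^{\,*}$, let $\nn_\psi$ be the
corresponding maximal ideal of $\Qb A_1$. We claim that
$u\notin\nn_\psi(U\otimes\Qb)$ for some injective $\psi$.

Write $A_1=A'\times\Z^r$, where $A'/A$ is the torsion subgroup of $A_1/A$. Since
$A'$ is torsion-free, every extension to $A'$ of an injective character of $A$
is injective. Now $V$ is a direct summand of $\ind_A^BV$, so $U$ embeds in
$\ind_A^{B_1}V$. Hence, as an $A_1$-module, $U\otimes\Qb$ embeds in a finite
direct sum of modules $\ind_{A'}^{A_1}\chi$ with $\chi$ injective. Each of these
is a ring of Laurent polynomials in $r$ variables.

Choose a summand in which $u$ has a non-zero component $f$. The finitely
generated group $\chi(A')$ consists of units at all places above all
sufficiently large primes. The $r$-tuples of distinct such primes are Zariski
dense, so $f$ does not vanish at one of them, say $(p_1,\dots,p_r)$. Let $\psi$
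extend $\chi$ and send the basis of $\Z^r$ to $p_1,\dots,p_r$. Taking valuations
shows that $\psi$ is injective. This proves the claim.

Let $\nn$ be the intersection of the finitely many $B_1$-conjugates of
$\nn_\psi\cap\Q A_1$. Then $U/\nn U$ is a finite dimensional $\Q B_1$-module in
which $u$ survives. Over $\Qb$ it is a direct sum of characters of $A_1$
obtained from $\psi$ by the actions of $B_1$ and of the Galois group. All of
these are injective. By Maschke's theorem $U/\nn U$ is completely reducible, and
one of its irreducible summands has the required properties.
\end{proof}

In its nilpotent form the following lemma is due to Zalesskii \cite{Za}. We
include a proof of the version that we need.

\begin{lemma}\label{zal} Let $N$ be a group with a torsion-free nilpotent normal
subgroup $N_0$ of finite index. Let $Z$ be the center of $N_0$ and let
$F=C_N(N_0)$. Let $\mm$ be an $N$-invariant ideal of $\Q Z$ such that
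$k=\Q Z/\mm$ is a finite product of fields, into each of which $Z$ maps
injectively. Then every ideal of $R=\Q N/\mm\Q N$ is generated by a central
idempotent lying in the image of $\Q F$.
\end{lemma}

\begin{proof} We have $R=\bigoplus ks$, where $s$ runs through a transversal of
$Z$ in $N$. Suppose that $x=\sum x_ss$ commutes with $N_0$. The cosets $Zs$ with
$x_s\neq0$ are permuted by $N_0$, so they are fixed by a subgroup $N_1$ of
finite index in $N_0$. For such an $s$ and $y\in N_1$, write $ysy^{-1}=zs$ with
$z\in Z$. Then $x_s(z-1)=0$. As $z-1$ is a unit of $k$ unless $z=1$, the element
$s$ centralizes $N_1$. Roots are unique in $N_0$, so $s\in F$. Thus $x$ lies in
the image of $\Q F$. It remains to show that each ideal of $R$ is a direct
summand of $R$ as a bimodule.

The image $R_0$ of $\Q N_0$ is a product of rings, one for each field factor of
$k$. Let $S$ be one of them. By the above, its center is the corresponding
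field. Let $Z=Z_1\leq Z_2\leq\cdots$ be the upper central series of $N_0$ and
let $S_j$ be the image of $\Q Z_j$ in $S$. We show by induction that every
non-zero $N_0$-invariant ideal of $S_j$ contains $1$.

This is clear for the field $S_1$. The ring $S_{j+1}$ is graded by
$Z_{j+1}/Z_j$, with identity component $S_j$, and each component is stable under
conjugation by $N_0$. Given a non-zero invariant ideal $J$ of $S_{j+1}$, choose
a set of degrees of least size that supports a non-zero element of $J$. We may
assume that it contains the identity. The identity components of the elements of
$J$ supported on this set form a non-zero invariant ideal of $S_j$. Hence one
such element $x$ has identity component~$1$. By minimality, $x^y-x=0$ for all
$y\in N_0$. Thus $x\in S_1$, and so $x=1$.

Consequently $R_0$ is a finite product of simple rings. As $R$ is the direct sum
of finitely many bimodules $R_0t$ with $t\in N$, it is a completely reducible
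module for $N_0\times N_0$. By Maschke's averaging argument, each of its
$N\times N$-submodules is a direct summand.
\end{proof}

\section{The radical of $G$}\label{sec:rad}

\begin{lemma}\label{step} Suppose that $\Delta(G)=1$ and let $H=\RR(G)$. Let
$B\leq H$ be finitely generated and virtually abelian, let $V$ be an irreducible
$\Q B$-module with injective weights, and let $I$ be a non-zero $G$-invariant
ideal of $\Q H$. Then there exist a finitely generated virtually abelian group
$B_1$ with $B\leq B_1\leq H$, an irreducible $\Q B_1$-module $W$ with injective
weights lying over $V$, and an element $b\in I$ that fixes $1\otimes W$
pointwise in $\ind_{B_1}^HW$.
\end{lemma}

\begin{proof} Fix $0\neq v\in V$. By Lemma \ref{sunit}, there is $a\in I$ with
$a(1\otimes v)\neq0$ in $\ind_B^HV$. The group $N=\langle B,\supp a\rangle$ is
finitely generated and virtually nilpotent, so it has a torsion-free nilpotent
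normal subgroup $N_0$ of finite index. Let $Z$ and $F$ be as in Lemma \ref{zal}.
Both are normal in $N$, and $F/Z$ is finite. Set $B_1=BF$.

Let $A\leq B$ be a subgroup witnessing that $V$ has injective weights. Shrinking
it, we may assume that $A$ is normal in $B$ and contained in $N_0$. Then
$A_1=AZ$ is torsion-free abelian and has finite index in $B_1$. Both $A$ and
$A_1$ are normalized by $B$ and centralized by $F$, so they are normal in $B_1$.

Set $U=\ind_B^{B_1}V$. Then $\ind_B^NV=\bigoplus t\otimes U$, where $t$ runs
through a left transversal of $B_1$ in $N$, and $a(1\otimes v)$ has a non-zero
component $t\otimes u$. By Lemma~\ref{ext}, $u$ survives in an irreducible
quotient $W$ of $U$ with injective weights. Then $W$ lies over $V$, and $a$ does
not annihilate $M=\ind_{B_1}^NW$.

Let $\mm$ be the intersection of the finitely many $N$-conjugates of the
annihilator of $W$ in $\Q Z$. As $W\otimes\Qb$ is a direct sum of injective
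characters of $Z$, Lemma~\ref{zal} applies to $\mm$. Moreover, $M$ is a module
for $R=\Q N/\mm\Q N$. The image of $I\cap\Q N$ in $R$ is generated by a central
idempotent $e$ that comes from $\Q F\subseteq\Q B_1$. Since $aM\neq0$ we have
$eM\neq0$, and hence $e(1\otimes W)\neq0$. Thus $e$ induces a non-zero
idempotent endomorphism of the irreducible module $W$, which must be the
identity. Any preimage $b\in I\cap\Q N$ of $e$ will do.
\end{proof}

\begin{prop}\label{radical} If $G$ is countable and $\Delta(G)=1$, then
$H=\RR(G)$ has a strongly $G$-faithful irreducible module over $\Q$.
\end{prop}

\begin{proof} As $\Q H$ is countable, we may list as $I_1,I_2,\dots$ the
$G$-invariant ideals generated by single non-zero elements. Start with $B_0=1$,
$V_0=\Q$ and $0\neq v\in V_0$. Lemma \ref{step} yields groups
$B_0\leq B_1\leq\cdots$, irreducible modules
$V_0\subseteq V_1\subseteq\cdots$ for them, and elements $b_n\in I_n$ fixing
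$1\otimes v$ in $\ind_{B_n}^HV_n$.

Let $L_n$ be the annihilator in $\Q H$ of this vector. It is a proper left
ideal, generated by the annihilator of $v$ in $\Q B_n$, so
$L_n\subseteq L_{n+1}$. Let $L$ be a maximal left ideal containing all $L_n$.
Since $1-b_n\in L$, no $I_n$ annihilates $\Q H/L$.
\end{proof}

\section{The centralizer of the radical}\label{sec:cent}

In this section we write $H=\RR(G)$, $C=C_G(H)$ and $D=D_G(H)$. A bar denotes
the image in $G/H$.

\begin{lemma}\label{cent} The group $D/C$ is locally virtually abelian, and
$\RR(\overline D)=1$. In particular, $D\subseteq H$ whenever $C\subseteq H$.
\end{lemma}

\begin{proof} Let $E\leq D$ be finitely generated. It centralizes a normal
subgroup $H_1$ of finite index in $H$, and a subgroup of finite index in $E$
also acts trivially on $H/H_1$. Automorphisms of $H$ that are trivial on $H_1$
and on $H/H_1$ commute with each other. This gives the first assertion.

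Furthermore, $E\cap H_1$ is central in $E$ and has finite index in $E\cap H$.
Hence, if $\overline E$ is virtually nilpotent, then so are $E/(E\cap H_1)$ and
$E$. It follows that the preimage of $\RR(\overline D)$ in $D$ is locally
virtually nilpotent. Being normal in $G$, it lies in $H$.

Finally, if $C\subseteq H$ then $\overline D$ is a quotient of $D/C$, so
$\overline D=\RR(\overline D)=1$.
\end{proof}

\begin{note}\label{hyper}{\rm Suppose that $G$ has an ascending normal series
with locally nilpotent or locally finite factors. Then so does $\overline D$.
The first non-trivial term of such a series would lie in $\RR(\overline D)$, so
$\overline D=1$ and $C\subseteq H$.}
\end{note}

A group $\Gamma$ is $C^*$-simple if its reduced $C^*$-algebra is simple. We
shall use the following facts.

(i) A linear group is $C^*$-simple if and only if it has no non-trivial amenable
normal subgroup \cite[Theorem 1.6]{BKKO}.

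(ii) If $N$ is normal in $\Gamma$, then $\Gamma$ is $C^*$-simple if and only if
$N$ and $C_\Gamma(N)$ are \cite[Theorem 1.4]{BKKO}.

(iii) Let $\Gamma$ be $C^*$-simple, with regular representation $\lambda$. Given
a finite set $S\subseteq\Gamma\setminus\{1\}$ and $\epsilon>0$, there are
$g_1,\dots,g_m\in\Gamma$ such that
$\|\sum_j\lambda(g_jsg_j^{-1})\|\leq\epsilon m$ for all $s\in S$ \cite{Ha,Ke}.

(iv) A linear group without non-abelian free subgroups has a solvable normal
subgroup with locally finite quotient \cite{Ti}.

\begin{lemma}\label{lin} Suppose that $G$ is linear and $C\not\subseteq H$. Then
every group $\Gamma$ with $\overline C\leq\Gamma\leq\overline D$ is
$C^*$-simple and has a non-abelian free subgroup.
\end{lemma}

\begin{proof} The center of $C$ is an abelian normal subgroup of $G$, so it
equals $C\cap H$. Therefore $\overline C$ acts faithfully by conjugation on the
linear span of $C$, and is a linear group. By Lemma \ref{cent},
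$\RR(\overline C)=1$, so every normal subgroup of $\overline C$ has trivial
radical. By (iv), every non-trivial normal subgroup of $\overline C$ contains a
non-abelian free group. Thus $\overline C$ has trivial center and is
$C^*$-simple by (i).

The centralizer of $\overline C$ in $\overline D$ is normal in $\overline D$ and
embeds in $\overline D/\overline C$. It is therefore locally virtually abelian,
and hence trivial, by Lemma \ref{cent}. Now apply (ii).
\end{proof}

The extension of $H$ by $\overline D$ need not split, so we must allow crossed
products. The next proof counts supports in the manner of \cite{Fo,AN,Fl}.

\begin{lemma}\label{cross} Let $\Gamma$ be a $C^*$-simple group with a
non-abelian free subgroup. Let $\EE=\bigoplus_{g\in\Gamma}\EE_g$ be a countable
graded ring in which every $\EE_g$ is non-zero and every non-zero homogeneous
element is a unit. Then $\EE$ has a proper left ideal that is comaximal with
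every non-zero ideal.
\end{lemma}

\begin{proof} Choose units $\hat g\in\EE_g$, and write $|r|$ for the size of the
support of $r\in\EE$.

Let $x_1,y_1,x_2,y_2,\dots$ freely generate a subgroup of $\Gamma$, and set
$w_k=1+\hat x_k+\hat y_k$. For finitely many $r_k\in\EE$, not all zero, we claim
that
\begin{equation}\label{forest}
\Big|\sum_kr_kw_k\Big|\geq 2+\sum_k|r_k|.
\end{equation}
Indeed, consider the $d=\sum|r_k|$ triples $\{g,gx_k,gy_k\}$ with
$g\in\supp r_k$. The $2d$ edges $\{g,gx_k\}$ and $\{g,gy_k\}$ are distinct and
form a forest, so the triples cover $n\geq2d+1$ points. If $n_1$ points lie in
exactly one triple, then $3d\geq n_1+2(n-n_1)$. Hence $n_1\geq d+2$, and each of
these points lies in the support of $\sum r_kw_k$.

Let $\mathcal A$ be the set of elements of $\EE$ with identity component $1$.
Every non-zero ideal meets $\mathcal A$. Given $a\in\mathcal A$, apply (iii) to
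$S=\supp a\setminus\{1\}$, with $\epsilon|S|\leq1/2$. Repeating the list
$g_1,\dots,g_m$, we may assume that $m\geq4$. For a finite set
$X\subseteq\Gamma$, testing (iii) on the characteristic function of $X^{-1}$
gives
$$
\sum_j|X\cap Xg_jsg_j^{-1}|\leq\epsilon m|X|,\quad s\in S.
$$
Set $a_j=\hat g_ja\hat g_j^{-1}$. If $r$ has support $X$, then a point of $X$
lies in $\supp(ra_j)$ unless it lies in some $Xg_jsg_j^{-1}$. Therefore
\begin{equation}\label{lower}
\sum_j|ra_j|\geq m(1-\epsilon|S|)\,|r|\geq2|r|.
\end{equation}

Assign distinct indices $k(a,j)$ to all pairs $(a,j)$, and set
$u_a=\sum_ja_jw_{k(a,j)}$. This element lies in the ideal generated by $a$, so
it suffices to show that the elements $1-u_a$ generate a proper left ideal. If
$\sum_ar_a(1-u_a)=1$, then (\ref{forest}) and (\ref{lower}) give
$$
2+2\sum_a|r_a|\leq\Big|\sum_ar_au_a\Big|=\Big|\sum_ar_a-1\Big|\leq1+\sum_a|r_a|,
$$
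which is absurd.
\end{proof}

\section{Groups with a primitive group algebra}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}] By Passman's theorem, quoted in
\S\ref{sec:h}, we may assume that $K=\Q$. Keep the notation of
\S\ref{sec:cent}. By Proposition \ref{radical}, there is a strongly $G$-faithful
irreducible $\Q H$-module $V$. If $C\subseteq H$, then $H$ is strongly essential
by Lemmas \ref{cent} and \ref{inter}, and Lemma \ref{over} completes the proof.

Suppose then that $G$ is linear and $C\not\subseteq H$. The normal subgroup
$E=HD$ satisfies $D_G(E)\subseteq D\subseteq E$, so it is strongly essential. We
use Clifford theory to find a strongly $G$-faithful irreducible quotient of
$M=\ind_H^EV$.

As a $\Q H$-module, $M$ is the direct sum of the irreducible modules
$g\otimes V$, one for each coset $gH\in\overline D$. The cosets with
$g\otimes V\cong V$ form a subgroup $\Gamma$, which contains $\overline C$. Let
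$\EE=\End_{\Q E}(M)$ act on the right of $M$. By Frobenius reciprocity,
$$
\EE=\Hom_{\Q H}(V,M)=\bigoplus_{gH\in\Gamma}\Hom_{\Q H}(V,g\otimes V).
$$
This is a $\Gamma$-grading in which every non-zero homogeneous element is a
unit. Moreover, $\EE$ is countable, because $M$ is countable and cyclic. By
Lemmas \ref{lin} and \ref{cross}, $\EE$ has a proper left ideal $\af$ comaximal
with every non-zero ideal.

The $V$-homogeneous component of $M$ is $V\otimes_{\EE_1}\EE$, where $\EE_1$ is
the division ring $\End_{\Q H}(V)$. The projection of $M$ onto this component
commutes with $\EE$, so it maps $M\af$ onto $V\otimes_{\EE_1}\af$. Hence
$M\af\neq M$, and the cyclic module $M/M\af$ has an irreducible quotient $Y$.

Let $J$ be a non-zero $G$-invariant ideal of $\Q E$. The components in $\Q H$ of
its elements form a non-zero $G$-invariant ideal of $\Q H$, which does not
annihilate $V$. Thus $JM\neq0$. Every irreducible $\Q H$-submodule of $M$ is
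isomorphic to an $E$-conjugate of $V$, so $JM$ contains a copy of $V$. Therefore
$\Hom_{\Q E}(M,JM)$ is a non-zero ideal of $\EE$. It is comaximal with $\af$,
whence $JM+M\af=M$ and $JY=Y$. So $Y$ is strongly $G$-faithful, and Lemma
\ref{over} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}] Theorem \ref{main} shows that (a)
implies (b), and (b) trivially implies (c). That (c) implies (a) is well known,
and we recall the reason. A primitive ring is prime, so $\Delta(G)$ is
torsion-free abelian by Connell's theorem \cite[Theorem 4.2.10]{P2}. The center
of $KG$ embeds in the endomorphism ring of a faithful irreducible module. This
is a division algebra of countable dimension over the uncountable field $K$, so
it is algebraic over $K$. But the sum of a non-trivial finite conjugacy class is
a non-scalar element of $K\Delta(G)$, and hence is transcendental. Thus
$\Delta(G)=1$.
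\end{proof}

\section{A metabelian group in prime characteristic}\label{sec:p}

\begin{proof}[Proof of Theorem \ref{counter}] Write
$G=A\rtimes\langle t\rangle$, where $A$ is the direct sum of copies of
$C_p\times C_\ell$ indexed by $\Z$, and $t$ shifts the indices. Clearly
$\Delta(G)=1$, so $KG$ is prime by Connell's theorem.

The Jacobson radical of a $\Z$-graded ring is graded, by a theorem of Bergman
\cite[\S22]{P3}. If the radical of $KG$ were non-zero, it would therefore
contain some $0\neq a\in KA$. For large $m$, the conjugates of $a$ by the powers
of $t^m$ involve disjoint sets of indices, so $at^m$ is not nilpotent. The
inverse $\sum_{k\geq0}(at^m)^k$ of $1-at^m$ in the ring of skew Laurent series
then lies outside $KG$, a contradiction. Hence $KG$ is semiprimitive.

Suppose that $M=KGv$ is a faithful irreducible module. Then $v\in Iv$ for every
non-zero ideal $I$. Let $e_i$ be the idempotent obtained by averaging over the
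$i$th copy of $C_\ell$. The $e_i$ generate the algebra of locally constant
$K$-valued functions on $X=\{0,1\}^\Z$. For $\xi\in X$, let $\mm_\xi$ be the
corresponding maximal ideal of this algebra, and define the shift $\sigma$ by
$\mm_{\sigma\xi}=t^{-1}\mm_\xi t$. Set
$$
Y=\{\xi\in X\,|\,v\notin\mm_\xi M\}.
$$
A point $\xi$ lies outside $Y$ exactly when $fv=0$ for some idempotent $f$ with
$f(\xi)=1$. Thus $Y$ is closed and, by compactness, non-empty.

We first show that every point of $Y$ has a dense $\sigma$-orbit. Let $f$ be the
characteristic function of a non-empty clopen set $O$. Since $v\in KGfKGv$,
there are finitely many shifts $f_1,\dots,f_n$ of $f$ with $v\in\sum f_iM$. Then
$(1-f_1)\cdots(1-f_n)v=0$, so $Y$ is covered by shifts of $O$, as required.

Next let $\nn$ be the ideal of $KA$ generated by all $x-1$ with $x\in A$ of
order $p$. It is non-zero, nil and $G$-invariant. Since $v\in\nn KGv$, there are
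$r\geq1$ and $u_j\in\nn$ such that $v=\sum_{|j|\leq r}u_jt^jv$. Consequently
\begin{equation}\label{prop}
t^nv\in\sum_{|j|\leq r}\nn\,t^{n+j}v,\quad n\in\Z.
\end{equation}
Fix $\xi\in Y$. The image $v_n$ of $t^nv$ in the $KA$-module $M/\mm_\xi M$ is
non-zero if and only if $\sigma^n\xi\in Y$. Let $\Sigma$ be the set of integers
that can be reached from $0$ by steps of length at most $r$ within
$\{n\,|\,v_n\neq0\}$. By (\ref{prop}), the non-zero module
$W=\sum_{n\in\Sigma}KAv_n$ satisfies $W=\nn W$. By Nakayama's lemma, $\Sigma$ is
infinite.

It follows that the closed set $Y'=\bigcup_{|j|\leq r}\sigma^jY$ contains the
forward or the backward orbit of $\xi$. The limit set of this half orbit is a
non-empty closed $\sigma$-invariant subset of $Y'$. All points of $Y'$ have
dense orbits, so this subset is $X$. But then a constant sequence has a dense
orbit, which is false.
\end{proof}

\begin{thebibliography}{BKKO}

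\bibitem[AD]{AD} C. R. Abbott and F. Dahmani, \emph{Property $P_{naive}$ for
acylindrically hyperbolic groups}, Math. Z. 291 (2019), 555--568.

\bibitem[AN]{AN} J. Alexander and T. Nishinaka, \emph{Non-noetherian groups and
primitivity of their group algebras}, J. Algebra 473 (2017), 221--246.

\bibitem[BKKO]{BKKO} E. Breuillard, M. Kalantar, M. Kennedy and N. Ozawa,
\emph{$C^*$-simplicity and the unique trace property for discrete groups},
Publ. Math. IH\'ES 126 (2017), 35--71.

\bibitem[Bk]{Bk} C. J. B. Brookes, \emph{The primitivity of group rings of
soluble groups with trivial periodic radical}, J. London Math. Soc. (2) 31
(1985).

\bibitem[BB]{BB} C. J. B. Brookes and K. A. Brown, \emph{Primitive group rings
and Noetherian rings of quotients}, Trans. Amer. Math. Soc. 288 (1985),
605--623.

\bibitem[Bn]{Bn} K. A. Brown, \emph{Primitive group rings of soluble groups},
Arch. Math. 36 (1981), 404--413.

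\bibitem[D1]{D1} O. I. Domanov, \emph{A prime but not primitive regular ring},
Uspekhi Mat. Nauk 32 (1977), 219--220.

\bibitem[D2]{D2} O. I. Domanov, \emph{Primitive group algebras of polycyclic
groups}, Sibirsk. Mat. Zh. 19 (1978), 37--43.

\bibitem[ESS]{ESS} J.-H. Evertse, H. P. Schlickewei and W. M. Schmidt,
\emph{Linear equations in variables which lie in a multiplicative group},
Ann. of Math. 155 (2002), 807--836.

\bibitem[FP]{FP} D. R. Farkas and D. S. Passman, \emph{Primitive Noetherian
group rings}, Comm. Algebra 6 (1978), 301--315.

\bibitem[Fl]{Fl} F. I. Flores, \emph{PHP decompositions and primitivity of group
rings}, arXiv:2609.14814 (2026).

\bibitem[Fo]{Fo} E. Formanek, \emph{Group rings of free products are primitive},
J. Algebra 26 (1973), 508--511.

\bibitem[FS]{FS} E. Formanek and R. L. Snider, \emph{Primitive group rings},
Proc. Amer. Math. Soc. 36 (1972), 357--360.

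\bibitem[Ha]{Ha} U. Haagerup, \emph{A new look at $C^*$-simplicity and the
unique trace property of a group}, in Operator Algebras and Applications, Abel
Symp. 12, Springer, 2016.

\bibitem[Ir]{Ir} R. S. Irving, \emph{Some more primitive group rings}, Israel J.
Math. 37 (1980), 331--350.

\bibitem[Ka]{Ka} I. Kaplansky, \emph{``Problems in the theory of rings''
revisited}, Amer. Math. Monthly 77 (1970), 445--454.

\bibitem[Ke]{Ke} M. Kennedy, \emph{An intrinsic characterization of
$C^*$-simplicity}, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020), 1105--1119.

\bibitem[Ne]{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets},
J. London Math. Soc. 29 (1954), 236--248.

\bibitem[P1]{P1} D. S. Passman, \emph{Primitive group rings}, Pacific J. Math.
47 (1973), 499--506.

\bibitem[P2]{P2} D. S. Passman, \emph{The Algebraic Structure of Group Rings},
Wiley, New York, 1977.

\bibitem[P3]{P3} D. S. Passman, \emph{Infinite Crossed Products}, Academic
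Press, Boston, 1989.

\bibitem[Ro]{Ro} D. J. S. Robinson, \emph{Finiteness Conditions and Generalized
Soluble Groups, Part 1}, Springer, Berlin, 1972.

\bibitem[Rs]{Rs} J. E. Roseblade, \emph{Prime ideals in group rings of
polycyclic groups}, Proc. London Math. Soc. (3) 36 (1978), 385--447.

\bibitem[SW]{SW} K. Schmidt and T. Ward, \emph{Mixing automorphisms of compact
groups and a theorem of Schlickewei}, Invent. Math. 111 (1993), 69--76.

\bibitem[Sz]{Sz} F. Szechtman, \emph{Groups having a faithful irreducible
representation}, J. Algebra 454 (2016), 292--307.

\bibitem[Ti]{Ti} J. Tits, \emph{Free subgroups in linear groups}, J. Algebra 20
(1972), 250--270.

\bibitem[Za]{Za} A. E. Zalesskii, \emph{Irreducible representations of finitely
generated nilpotent torsion-free groups}, Mat. Zametki 9 (1971), 199--210.

\end{thebibliography}

\end{document}
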